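\documentclass[reqno,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the irrationality measures obtained from $G$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\eta$ be an irrational number. Suppose that integer linear forms in $1$ and $\eta$ decay like $e^{-\alpha n}$ while their coefficients grow like $e^{\beta n}$. Under a non-vanishing condition, the irrationality exponent of $\eta$ is then at most $1+\beta/\alpha$. We prove that this classical bound is {\em never attained} when it exceeds $2$ and the linear forms are made of Taylor coefficients of $G$-functions, multiplied by any slowly varying arithmetic factor. This solves a problem of Calegari, Dimitrov and Tang, who asked for an $\eps$-improvement of the usual measure for every Ap\'ery limit. The result also covers the arithmetic factors of the permutation group method, so the irrationality exponent of $\zeta(3)$ is strictly smaller than the Rhin--Viola constant. The proof uses Pad\'e approximants at infinity to the transfer matrices of a linear recurrence, together with a bound for their denominators.
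\end{abstract}

\section{Introduction}

Ap\'ery~\cite{apery} proved that $\zeta(3)$ is irrational by means of two sequences whose generating series are $G$-functions in the sense of Siegel~\cite{siegel}. A series $\sum_{n\ge0}u_nz^n\in\Q[[z]]$ is a $G$-function if, for some $C>0$:

$(i)$ $|u_n|\le C^{n+1}$ for all $n$;

$(ii)$ $u_0,\ldots,u_n$ have a common denominator at most $C^{n+1}$ for all $n$;

$(iii)$ the series is holonomic, i.e., it is annihilated by a non-zero element of $\Q[z,\frac{d}{dz}]$.

\noindent We then call $(u_n)$ a {\em $G$-sequence}. The standard hypergeometric constructions of rational approximations to logarithms and zeta values all produce $G$-sequences.

\medskip

The irrationality exponent $\mu(\eta)$ of a real irrational number $\eta$ is the supremum of the $\kappa$ such that $|\eta-p/q|\le q^{-\kappa}$ for infinitely many fractions $p/q$. It is always at least $2$. To bound it from above, one looks for sequences $(A_n)$, $(B_n)$, non-zero rational factors $c_n$ and constants $\alpha,\beta>0$ such that
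\begin{equation}\label{eq:hyp}
c_nA_n,\ c_nB_n\in\Z,\qquad |c_nA_n|\le e^{\beta n+o(n)},\qquad |c_n(A_n\eta-B_n)|\le e^{-\alpha n+o(n)}.
\end{equation}
Under a non-vanishing condition, this gives the {\em usual bound} $\mu(\eta)\le1+\beta/\alpha$; see for instance~\cite{hata}. In Ap\'ery's proof $c_n=2D_n^3$, where $D_n=\mathrm{lcm}\{1,\ldots,n\}$. In later constructions, such as that of Rhin and Viola~\cite{rv}, $c_n$ is also divided by a large product of primes.

Calegari, Dimitrov and Tang~\cite{cdt1,cdt2} have developed a different way to exploit $G$-sequences, based on arithmetic holonomy bounds. It can prove irrationality when \eqref{eq:hyp} is not available. However, they observe in \cite[\S2.2]{cdt2} that when Ap\'ery's method does work, their quantitative statement does not recover the usual bound. They leave it as an open problem to improve that bound by some $\eps>0$ in every case.

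\medskip

Our main result gives such an improvement, for a wider class of factors $c_n$ than the one they consider. For a reduced fraction $a/b$ we write $h(a/b)=\log\max(|a|,|b|)$.

\begin{theo}\label{thm:main}
Let $\eta$ be a real irrational number, and let $(A_n)$, $(B_n)$ be $G$-sequences with $A_n\neq0$ for infinitely many $n$. Let $(c_n)$ be non-zero rational numbers such that
\begin{equation}\label{eq:slow}
h(c_{n+1}/c_n)=o(n).
\end{equation}
If \eqref{eq:hyp} holds with $0<\alpha<\beta$, then
$$\mu(\eta)<1+\frac\beta\alpha.$$
\end{theo}

Nothing is assumed about the order of the recurrences, their singularities, or the existence of limits in \eqref{eq:hyp}. The condition $\alpha<\beta$ just says that the usual bound is larger than $2$. We check in \S\ref{sec:comments} that \eqref{eq:slow} holds for the factors used in practice.

In the setting of \cite{cdt2} we obtain the following solution of their problem.

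\begin{coro}\label{cor:cdt}
Let $\eta$ be a real irrational number, and let $A(z)=\sum A_nz^n$, $B(z)=\sum B_nz^n$ be in $\Q[[z]]$, with $A(z)$ not a polynomial. Let $b_1,\ldots,b_k>0$ have sum $\sigma$, and assume that $D_{\lfloor b_1n\rfloor}\cdots D_{\lfloor b_kn\rfloor}$ is a common denominator of $A_n$ and $B_n$ for all $n$. Assume that $A(z)$ converges for $|z|<\rho$, with $\rho>0$, and that $B(z)-\eta A(z)$ is holonomic over $\C(z)$ and converges for $|z|<R$, with $R>e^\sigma$. Then
$$\mu(\eta)=2\qquad\mbox{or}\qquad\mu(\eta)<\frac{\log(R/\rho)}{\log R-\sigma}.$$
\end{coro}

The best upper bound for $\mu(\zeta(3))$ that we know of is due to Rhin and Viola~\cite{rv}. They proved that $\mu(\zeta(3))\le\mu_{\rm RV}$, where $\mu_{\rm RV}=5.51389\ldots$ is the explicit constant recalled in \eqref{eq:rv} below. Their linear forms are not covered by Corollary~\ref{cor:cdt}, but Theorem~\ref{thm:main} applies to them.

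\begin{theo}\label{thm:zeta}
We have $\mu(\zeta(3))<\mu_{\rm RV}$.
\end{theo}

The gain provided by our proof is very small. We have not evaluated it, and we do not claim to change the displayed digits of $\mu_{\rm RV}$.

\medskip

In \S\ref{sec:comments} we discuss the hypotheses, deduce Corollary~\ref{cor:cdt} and describe the method and its sources. Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}, and \S\ref{sec:example} is devoted to $\zeta(3)$.

\section{Some comments}\label{sec:comments}

Some structure must be imposed on the linear forms. Fischler and Rivoal~\cite{fr1} showed that, for any irrational $\eta$, integer linear forms with rates $\alpha,\beta$ exist as soon as $1+\beta/\alpha>\mu(\eta)$. So for arbitrary sequences the usual bound admits no improvement depending only on $\alpha$ and $\beta$. The condition $\alpha<\beta$ is needed as well: the convergents of $\sqrt2$ are quotients of $G$-sequences, they have $\alpha=\beta$, and $\mu(\sqrt2)=2$.

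\medskip

Condition \eqref{eq:slow} is stable under products and quotients. It holds, with $O(\log n)$ in place of $o(n)$, for each of the following factors.
\begin{itemize}
\item[(1)] $c^n$, with $c\in\Q^\star$.
\item[(2)] $D_{\lfloor bn\rfloor}$, with $b>0$. The quotient of two consecutive terms divides a product of at most $b+1$ positive integers, each at most $b(n+1)$.
\item[(3)] $\Phi_n=\prod_{p>\sqrt{\kappa n}}p^{\,\omega(n/p)}$, where $p$ ranges over the primes, $\kappa>0$, and $\omega$ is a $1$-periodic integer-valued step function which vanishes on some interval $[0,\delta)$ and has rational points of discontinuity.
\end{itemize}
To see (3), let $g$ be a common denominator of these points. If $\omega(n/p)\ne\omega((n+1)/p)$, then $p$ divides one of the integers $gn,gn+1,\ldots,gn+g$. Moreover the number of primes between $\sqrt{\kappa n}$ and $\sqrt{\kappa(n+1)}$ is bounded.

\medskip

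Let us deduce Corollary~\ref{cor:cdt}. Choose an automorphism $\varphi$ of $\C$ with $\varphi(\eta)\ne\eta$. Applying $\varphi$ to the coefficients shows that $B-\varphi(\eta)A$ is holonomic. Hence $A$ and $B$ are holonomic over $\C(z)$, and therefore over $\Q(z)$. They are thus $G$-functions. Take $c_n=\prod_jD_{\lfloor b_jn\rfloor}$, which is $e^{\sigma n+o(n)}$ by the prime number theorem. Then \eqref{eq:hyp} holds with $\alpha=\log R-\sigma$ and any positive $\beta\ge\sigma-\log\rho$. If $\sigma-\log\rho>\alpha$, Theorem~\ref{thm:main} gives the strict inequality. Otherwise it gives $\mu(\eta)<1+\beta/\alpha$ for all $\beta>\alpha$, so that $\mu(\eta)=2$.

\medskip

For individual constants, progress since Ap\'ery has mostly come from constructing better linear forms. We keep the linear forms as they are, and change the way they are used. Let $p/q$ be an approximation whose exponent is nearly $1+\beta/\alpha$. Then $pA_x-qB_x$ is a solution of a fixed recurrence, and its consecutive terms have ratios of very small height on a long interval far from the origin. Let $T_s(y)$ be the matrix of rational functions that moves solutions forward by $s$ steps. We approximate it at infinity by a matrix of much smaller degree. Because the heights are small, the two matrices must agree, up to a scalar, on our solution. This is incompatible with linear growth of the degree of $T_s$, and in the absence of such growth $\eta$ turns out to be algebraic. Only proportionality relations are used, which is why the factor $c_n$ does no harm.

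Several ingredients are adaptations of known ideas. Building Pad\'e approximants by Siegel's lemma and combining them with a Wronskian zero estimate is the method of Siegel, Shidlovskii and the Chudnovskys~\cite{siegel,chud}. The choice of an arithmetic progression in \S\ref{sec:subspace} is in the spirit of the work of B\'ezivin~\cite{bezivin} and Methfessel~\cite{methfessel} on zeros of holonomic sequences. The local analysis of \S\ref{sec:degree} is close to van Hoeij's study of finite singularities~\cite{vanhoeij}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

If $\eta$ is algebraic, then $\mu(\eta)=2$ by Roth's theorem~\cite{roth} and there is nothing to prove. {\em From now on $\eta$ is transcendental.}

We set up the recurrence in \S\S\ref{sec:system}--\ref{sec:subspace}. We construct the Pad\'e approximants in \S\S\ref{sec:denom}--\ref{sec:pade} and prove a zero estimate in \S\ref{sec:zero}. Rational approximations to $\eta$ enter in \S\ref{sec:approx}, and the contradiction is obtained in \S\S\ref{sec:degree}--\ref{sec:end}.

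The letter $y$ denotes an indeterminate and $x$ an integer. We write $\|\cdot\|$ for the largest modulus of the entries of a vector or a matrix. The constants $C,C_1,C_2,\ldots$ are larger than $1$ and depend only on $(A_n)$, $(B_n)$ and the choices made in \S\S\ref{sec:system}--\ref{sec:subspace}. The value of $C$ may change from one occurrence to the next.

\subsection{Reduction to a difference system}\label{sec:system}

A {\em $G$-operator} is a non-zero element of $\Q(z)[\frac{d}{dz}]$ that satisfies Galochkin's condition. We need only the following facts, due to the Chudnovskys, Katz and Andr\'e; see \cite[\S3]{andre} and \cite{DGS}.
\begin{itemize}
\item[(G1)] An operator of minimal order annihilating a given $G$-function is a $G$-operator. Products of $G$-operators are $G$-operators, and so are $\frac d{dz}$ and the non-zero rational functions.
\item[(G2)] A $G$-operator is Fuchsian, with rational exponents at $0$ and at $\infty$.
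\item[(G3)] A series in $\Q[[z]]$ annihilated by a $G$-operator is a $G$-function.
\end{itemize}

Let $L_1\in\Q[z,\frac d{dz}]$ be minimal for $\sum A_nz^n$, and let $L_2$ be minimal for the $G$-function $L_1(\sum B_nz^n)$. Then $L=L_2L_1$ is a $G$-operator which annihilates both series. After multiplying it by a rational function, we can write
$$L=\sum_{j=0}^rz^jP_j\Big(z\frac d{dz}\Big),\qquad P_j\in\Z[y],\quad P_0P_r\neq0.$$
Let $d\ge1$ be the order of $L$. By (G2), $P_0$ and $P_r$ have degree $d$ and rational roots, and all the $P_j$ have degree at most $d$. Both $(A_n)$ and $(B_n)$ satisfy
\begin{equation}\label{eq:rec}
\sum_{j=0}^rP_j(n-j)u_{n-j}=0,
\end{equation}
and $r\ge1$ because $A_n\ne0$ infinitely often. With $v_x(u)={}^t(u_x,\ldots,u_{x+r-1})$, this recurrence reads
$$v_{x+1}(u)=M(x)v_x(u),$$
where $M(y)\in{\rm GL}_r(\Q(y))$ is a companion matrix. Put $P(y)=P_0(y+r)$. The entries of $PM$ are in $\Z[y]$ and have degree at most $d$. Moreover $\det M=\pm P_r/P$. In particular $M(y)$ has an invertible limit at infinity.

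Fix an integer $x_0\ge1$ larger than twice the modulus of every root of $P\cdot P_r$. By a {\em solution} we mean a rational sequence $(u_x)_{x\ge x_0}$ which satisfies \eqref{eq:rec} for $n\ge x_0+r$. For $x\ge x_0$ the matrix $M(x)$ is defined and invertible, so $v_x(A)\neq0$.

Every solution, extended by $0$ for $x<x_0$, is a $G$-sequence. Indeed, as in Fischler and Rivoal~\cite[\S2]{fr2}, $L$ maps its generating series to a polynomial. The series is therefore annihilated by $(\frac d{dz})^kL$ for some $k$, and (G1) and (G3) apply.

For $s\ge0$ we define the transfer matrix
$$T_s(y)=M(y+s-1)\cdots M(y+1)M(y),$$
so that $v_{x+s}(u)=T_s(x)v_x(u)$.

\subsection{Choice of an invariant subspace}\label{sec:subspace}

For $x\ge x_0$, let $\calE_x\subset\Q^r$ be the non-zero subspace spanned by $v_x(A)$ and $v_x(B)$. We have $\calE_{x+s}=T_s(x)\calE_x$.

Given a $\Q(y)$-subspace $\calW$ of $\Q(y)^r$, evaluating a basis at $y=x$ defines a subspace $\calW_x$ of $\Q^r$ for all large $x$. For large $x$ it does not depend on the basis, and $(\calW\cap\calW')_x=\calW_x\cap\calW'_x$. We say that $\calW$ is {\em admissible} if the set
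$$Z(\calW)=\{x:\calE_x\subset\calW_x\}$$
has positive upper density. The whole space is admissible. Let $\calV$ be an admissible subspace of least dimension $r'$. Clearly $r'\ge1$.

There is an integer $m\ge1$ such that $Z(\calV)\cap(Z(\calV)-m)$ has positive upper density. Hence $\calV(y)\cap T_m(y)^{-1}\calV(y+m)$ is admissible, and minimality gives
\begin{equation}\label{eq:inv}
T_m(y)\calV(y)=\calV(y+m).
\end{equation}
Choosing a large element $x_1$ of $Z(\calV)$, we deduce that
\begin{equation}\label{eq:ap}
\calE_x\subset\calV_x\qquad\mbox{for all }x=x_1+km,\quad k\ge0.
\end{equation}

\subsection{Denominators of the transfer matrices}\label{sec:denom}

For a polynomial $F=\sum_jf_j\binom yj$, put $[F]=\max_j|f_j|$. For a matrix of polynomials, take the maximum over the entries. Recall that $F$ is integer-valued if and only if all the $f_j$ are integers, and that it is enough for this that $F$ take integer values at $\deg F+1$ consecutive integers. If $\deg F\le k$ and $x\ge0$, then
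\begin{equation}\label{eq:binom}
[F]\le2^k\max_{0\le i\le k}|F(i)|,\qquad|F(x)|\le2^x[F].
\end{equation}

The next lemma says that a factor $s!^d$ cancels between the numerator and the denominator of $T_s$. This is where we use the $G$-function property of all the solutions.

\begin{lem}\label{lem:denom}
For each $s\ge1$ we can write $T_s=N_s/\Delta_s$, where $\Delta_s$ is an integer-valued polynomial of degree $ds$, the entries of $N_s$ are integer-valued polynomials of degree at most $ds$, and
\begin{align*}
|\Delta_s(x)|,\ \|N_s(x)\|&\le C_1^s&&\mbox{for }0\le x\le(d+1)s,\\
|\Delta_s(x)|&\ge(x/2s)^{ds}&&\mbox{for }x\ge x_0.
\end{align*}
\end{lem}

\begin{proof}
Let $S_x=T_{x-x_0}(x_0)$. Its entries are $G$-sequences by \S\ref{sec:system}. Since $\det M=\pm P_r/P$, the sequence $1/\det S_x$ is a geometric progression multiplied by $d$ quotients $(a)_{x-x_0}/(a')_{x-x_0}$ of Pochhammer symbols with positive rational parameters. By Siegel's estimate for hypergeometric series~\cite{siegel}, it is also a $G$-sequence. Since $T_s(x)=S_{x+s}S_x^{-1}$, the matrices $T_s(x)$ with $x_0\le x\le x_0+ds$ have a common denominator $K_s\le C^s$.

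Let $g$ be a common denominator of the roots of $P$. If $\gamma\in\frac1g\Z$, then
$$g^{2s}\,\gamma(\gamma+1)\cdots(\gamma+s-1)/s!\in\Z.$$
Put
$$\Delta_s(y)=K_s\,\frac{g^{2ds}}{s!^d}\prod_{i=0}^{s-1}P(y+i),\qquad N_s=\Delta_sT_s.$$
Then $\Delta_s/K_s$ is integer-valued. The entries of $N_s$ are polynomials of degree at most $ds$ which take integer values at $x_0,\ldots,x_0+ds$, so they are integer-valued.

For $0\le x\le(d+1)s$ and $0\le i<s$, the number $P(x+i)$ and the entries of $(PM)(x+i)$ have modulus at most $Cs^d$. As $s!\ge(s/e)^s$, the upper bounds follow. The lower bound follows from $s!\le s^s$ and from $|P(x+i)|\ge(x/2)^d$ for $x\ge x_0$.
\end{proof}

\subsection{Pad\'e approximants at infinity}\label{sec:pade}

For large $s$, put
$$\ell=\Big\lfloor\frac s{2rm}\Big\rfloor,\qquad\ell'=\Big\lfloor\frac\ell{2r^2}\Big\rfloor\ge\frac s{5r^3m}.$$

\begin{lem}\label{lem:pade}
For every large $s$ there are a polynomial $Q_s$ and an $r\times r$ matrix of polynomials $G_s$, all integer-valued and of degree at most $\ell$, such that $\det G_s\ne0$, $[G_s]\le C_2^s$ and
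\begin{equation}\label{eq:pade}
\|G_s(x)-Q_s(x)T_s(x)\|\le C_3^s\,(s/x)^{\ell'}\qquad\mbox{for all }x\ge\max(s,x_0).
\end{equation}
\end{lem}

\begin{proof}
The unknowns are the $(r^2+1)(\ell+1)$ coefficients of $Q_s$ and $G_s$ in the basis $\binom yj$. The matrix $E=G_s\Delta_s-Q_sN_s$ has degree at most $ds+\ell$. We require that
$$\deg E\le ds-\ell'.$$
This amounts to $r^2(\ell+\ell')\le(r^2+\frac12)\ell$ homogeneous linear equations. Their coefficients are among those of $\binom yj\Delta_s$ and $\binom yjN_s$, for $j\le\ell$, in the binomial basis. By Lemma~\ref{lem:denom} and \eqref{eq:binom}, they are integers of modulus at most $C^s$.

The number of equations, divided by the excess of unknowns over equations, is at most $2r^2+1$. Siegel's lemma therefore gives a non-zero integer solution with $[Q_s],[G_s]\le C_2^s$. It follows that $[E]\le C^s$.

We have $G_s=Q_sT_s+O(y^{-\ell'})$ at infinity, with $\ell'\ge1$. If $Q_s$ were zero, then $G_s$ would be zero too. So $Q_s\ne0$, and $G_s/Q_s$ tends to the invertible matrix $M(\infty)^s$. Hence $\det G_s\neq0$.

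Finally, for $x\ge s$ we have $\binom xj\le(x/s)^js^j/j!$, and so
$$\|E(x)\|\le[E]\,e^s(x/s)^{ds-\ell'}.$$
Dividing by the lower bound for $|\Delta_s(x)|$ gives \eqref{eq:pade}.
\end{proof}

\subsection{A zero estimate}\label{sec:zero}

\begin{lem}\label{lem:zero}
There is an integer $W$, depending only on $r$ and $d$, with the following property. Let $s\ge1$, and let $f(y,v)$ be a quadratic form in $v=(v_1,\ldots,v_r)$ whose coefficients are in $\Q[y]$ and have degree at most $(d+1)s$. Let $u$ be a solution. If $f(x,v_x(u))=0$ for $Ws$ consecutive integers $x\ge x_0$, then $f(x,v_x(u))=0$ for all $x\ge x_0$.
\end{lem}

\begin{proof}
We may assume that $f\ne0$. The quadratic forms with coefficients in $\Q(y)$ make up a space of dimension $R=r(r+1)/2$. It carries the semi-linear bijection
$$(\sigma f)(y,v)=f(y+1,M(y)v).$$
Let $t\le R$ be maximal such that $f,\sigma f,\ldots,\sigma^{t-1}f$ are linearly independent. Their span $\mathcal F$ is mapped into itself by $\sigma$, hence onto itself. The forms
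$$f_i=\big(P(y)\cdots P(y+i-1)\big)^2\sigma^if,\qquad0\le i<t,$$
are a basis of $\mathcal F$. Their coefficients are polynomials of degree at most $(d+1)s+2dR$.

Choose a non-zero $t\times t$ minor of the matrix of these coefficients. Its degree is at most $R((d+1)s+2dR)$. Take $W=R(2dR+d+2)$. Then there is an integer $x'$ at which the minor does not vanish and such that $x',\ldots,x'+t-1$ all lie in the given interval. By assumption, $f_i(x',v_{x'}(u))=0$ for all $i<t$.

Now let $x\ge x_0$. The form $\sigma^{x-x'}f$ belongs to $\mathcal F$. Its coefficients are regular at $y=x'$, because $M$ and $M^{-1}$ are regular at all integers $\ge x_0$. By Cramer's rule, it is a combination of the $f_i$ with coefficients regular at $x'$. Hence its value at $(x',v_{x'}(u))$ is zero. This value is $f(x,v_x(u))$.
\end{proof}

\subsection{Use of a good rational approximation}\label{sec:approx}

We now fix the constants. Let $K=\beta(W+1)+2$. Let $\Lambda\ge1$ be so large that
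\begin{equation}\label{eq:lambda}
\Lambda^{1/(5r^3m)}\ge e^{2K+1}C_3\qquad\mbox{and}\qquad e^{\alpha\Lambda}>C_4,
\end{equation}
where $C_4$ is the constant, independent of $\Lambda$, which appears in the proof of Proposition~\ref{prop:key}. Put $\eps=1/(\alpha\Lambda)$. We shall prove that
\begin{equation}\label{eq:good}
|q\eta-p|\le q^{-\beta/\alpha+\eps}
\end{equation}
has only finitely many solutions in coprime integers $p$, $q$ with $q\ge1$. This gives $\mu(\eta)\le1+\beta/\alpha-\eps$, and hence Theorem~\ref{thm:main}. {\em Assume, for a contradiction, that there are infinitely many solutions.}

\begin{prop}\label{prop:key}
For arbitrarily large multiples $s$ of $m$, there is $\lambda\in\Q(y)^\star$ such that $G_s$ and $\lambda T_s$ coincide on $\calV$.
\end{prop}

\begin{proof}
Let $(p,q)$ be a solution of \eqref{eq:good} with $q$ large. Put
$$n=\lfloor(\log q)/\alpha\rfloor,\qquad s=m\lfloor n/(m\Lambda)\rfloor,\qquad U_x=pA_x-qB_x.$$
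Then $n\ge\Lambda s$ and $n/\Lambda=s+O(1)$. Since $\Lambda$ is fixed, $o(n)$ and $o(s)$ have the same meaning as $q\to\infty$.

\smallskip

{\em Step 1: small heights.} We have $U_x=(p-q\eta)A_x+q(A_x\eta-B_x)$. Let $n\le x\le n+(W+1)s+r$. By \eqref{eq:hyp} and \eqref{eq:good}, the integer $c_xU_x$ satisfies
$$|c_xU_x|\le e^{\beta(x-n)+\eps\alpha n+o(n)}+e^{-\alpha(x-n)+o(n)}\le e^{(K-1)s+o(s)}.$$
By \eqref{eq:slow}, the ratios $c_x/c_{x+j}$ with $0\le j<r$ have height $o(s)$. Clearing their denominators, we find for each $x\in[n,n+(W+1)s]$ a number $\gamma_x\in\Q^\star$ such that
$$w_x=\gamma_xv_x(U)\in\Z^r,\qquad\|w_x\|\le e^{Ks}.$$

\smallskip

{\em Step 2: an exact relation far from the origin.} For vectors $v,v'$, let $v\wedge v'$ denote the vector of their $2\times2$ minors. Let $n\le x\le n+Ws$. Then $w_{x+s}\wedge T_s(x)w_x=0$, so that
$$w_{x+s}\wedge G_s(x)w_x=w_{x+s}\wedge\big(G_s(x)-Q_s(x)T_s(x)\big)w_x.$$
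The left-hand side has integer entries. By \eqref{eq:pade} and \eqref{eq:lambda}, the entries of the right-hand side have modulus at most
$$2r\,e^{2Ks}C_3^s\Lambda^{-\ell'}\le2r\,e^{-s}<1.$$
Hence both sides vanish.

Let $f(y,v)$ be any entry of $N_s(y)v\wedge G_s(y)v$. This is a quadratic form in $v$ whose coefficients have degree at most $(d+1)s$. We have shown that $f(x,v_x(U))=0$ for $n\le x\le n+Ws$. By Lemma~\ref{lem:zero}, the same holds for all $x\ge x_0$.

\smallskip

{\em Step 3: elimination of $p$ and $q$.} For $x_0\le x\le x_0+Ws$, consider the binary quadratic form
$$F_x(a,b)=f\big(x,av_x(A)+bv_x(B)\big).$$
By Lemmas~\ref{lem:denom} and~\ref{lem:pade} and by \eqref{eq:binom}, the matrices $N_s(x)$ and $G_s(x)$ have integer entries of modulus at most $C^s$. The vectors $v_x(A)$ and $v_x(B)$ have size and denominators at most $C^s$. So a non-zero multiple of $F_x$ has integer coefficients of modulus at most $C_4^s$, where $C_4$ does not depend on $\Lambda$.

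By Step 2, $F_x(p,-q)=0$. Moreover $q\ge e^{\alpha\Lambda s}>C_4^s$ and $\gcd(p,q)=1$. The coefficient of $a^2$ in the integral form is divisible by $q$, hence it is zero. The same argument then applies to the coefficient of $ab$, and it follows that $F_x=0$.

We now apply Lemma~\ref{lem:zero} to each solution $aA+bB$ with $a,b\in\Q$. This gives
$$T_s(x)v\wedge G_s(x)v=0\qquad\mbox{for all }x\ge x_0\mbox{ and all }v\in\calE_x.$$
Let $H=T_s^{-1}G_s\in{\rm GL}_r(\Q(y))$. Every non-zero vector of $\calE_x$ is an eigenvector of $H(x)$. Therefore $H(x)$ acts on $\calE_x$ as a scalar $\lambda_x\in\Q$.

\smallskip

{\em Step 4: passage to $\calV$.} Factor the characteristic polynomial of $H$ over $\Q(y)$. By Hilbert's irreducibility theorem \cite[Chapter 9]{serre}, the integers $x$ at which an irreducible factor of degree at least $2$ has a rational root form a set of density zero. Hence $H$ has an eigenvalue $\lambda\in\Q(y)^\star$ such that $\lambda_x=\lambda(x)$ on a subset of positive upper density of the progression \eqref{eq:ap}. The subspace $\calV\cap\ker(H-\lambda)$ is then admissible. By minimality it equals $\calV$.
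\end{proof}

\subsection{Growth of the degree}\label{sec:degree}

Take a matrix whose columns form a basis of $\calV$, and choose $r'$ rows whose minor has the largest degree. Multiplying on the right by the inverse of the corresponding submatrix, we obtain a basis matrix $Y(y)$ which is bounded at infinity and satisfies $JY=I_{r'}$. Here $J$ is the projection onto the chosen coordinates. By \eqref{eq:inv},
$$T_m(y)Y(y)=Y(y+m)M'(y)$$
for some $M'\in{\rm GL}_{r'}(\Q(y))$. Both $M'=JT_mY$ and $M'^{-1}=JT_m^{-1}Y(y+m)$ are bounded at infinity, so $M'$ has an invertible limit there. Put
$$T'_k(y)=M'(y+(k-1)m)\cdots M'(y+m)M'(y).$$

We say that $F\in{\rm GL}_{r'}(\Qbar(y))$ is a {\em unit at} $a\in\Qbar$ if $F$ and $F^{-1}$ are regular at $a$. We say that it is {\em scalar at} $a$ if $(y-a)^{-e}F$ is a unit at $a$ for some $e\in\Z$. The second property is unaffected when $F$ is multiplied by a non-zero rational function.

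The matrix $M'$ is a unit outside a finite set. This set is contained in
$$\{a+jm:\ a\in\Sigma,\ 0\le j<k_0\}$$
for some $k_0\ge1$ and some finite set $\Sigma\subset\Qbar$ whose elements are pairwise incongruent modulo $m\Z$.

\begin{lem}\label{lem:scalar}
The matrix $T'_{k_0}$ is scalar at every $a\in\Sigma$.
\end{lem}

\begin{proof}
Let $s=km$ be as in Proposition~\ref{prop:key}. Then $JG_sY=\lambda T'_k$. After clearing the denominators of $Y$, we see that $T'_k$ is proportional to a polynomial matrix of degree at most $\ell+e_0$, where $e_0$ does not depend on $k$. Thus $T'_k$ is scalar away from the zeros of the determinant of that matrix. The number of points at which $T'_k$ is not scalar is therefore at most
$$r(\ell+e_0)\le k/2+re_0.$$

On the other hand, for $0\le i\le k-k_0$ we have
$$T'_k(y)=T'_{k-k_0-i}\big(y+(i+k_0)m\big)\;T'_{k_0}(y+im)\;T'_i(y).$$
If $a\in\Sigma$, the two outer factors are units at $y=a-im$. If $T'_{k_0}$ were not scalar at $a$, then $T'_k$ would fail to be scalar at the $k-k_0+1$ points $a-im$. This is impossible for large $k$.
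\end{proof}

\subsection{Conclusion of the proof}\label{sec:end}

For $a\in\Sigma$, let $e_a$ be such that $(y-a)^{-e_a}T'_{k_0}$ is a unit at $a$. Put
$$\tau(y)=\prod_{a\in\Sigma}(y-a)^{e_a},\qquad M''=M'/\tau,$$
and define $T''_k$ from $M''$ as $T'_k$ was defined from $M'$. Then $T''_{k_0}$ is a unit at each $a\in\Sigma$. Let $\nu$ bound the orders of the finite poles of $M''$ and of $M''^{-1}$, and put
$$\psi(y)=\prod_{a\in\Sigma}\ \prod_{j=0}^{k_0}(y-a-jm)^{k_0\nu}.$$
We claim that for all $k\ge1$,
\begin{equation}\label{eq:poly}
\psi(y)\psi(y+km)\,T''_k(y)^{\pm1}\quad\mbox{has polynomial entries.}
\end{equation}
Only the points $y_0=a+im$, with $a\in\Sigma$ and $i\in\Z$, need to be examined. At such a point, the factor $M''(y+jm)$ of $T''_k$ is a unit unless $0\le i+j<k_0$. If none of these $k_0$ exceptional factors occurs in $T''_k$, or if all of them do, then $T''_k$ is a unit at $y_0$. Otherwise $0<i<k_0$ or $0<i+k<k_0$. In that case $\psi(y)\psi(y+km)$ vanishes at $y_0$ to order at least $k_0\nu$, which compensates the pole. This proves \eqref{eq:poly}.

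At infinity, $y^{k\deg\tau}T''_k(y)$ has an invertible limit. So \eqref{eq:poly} gives $k|\deg\tau|\le2\deg\psi$ for all $k$, whence $\deg\tau=0$. The matrices
$$\Psi_k(y)=\psi(y+km)T''_k(y)$$
are therefore of the form $1/\psi$ times a polynomial matrix of degree at most $2\deg\psi$. They span a finite-dimensional $\Qbar$-vector space. Since $\Psi_{k+1}(y)=\Psi_k(y+m)M''(y)$, a linear relation between them persists when all the indices are shifted. Thus $(\Psi_k)$ satisfies a linear recurrence with constant coefficients in $\Qbar$.

Increase $x_1$ within its progression so that it lies beyond all the real zeros and poles of the finitely many rational functions involved in $\psi$, $\tau$, $Y$ and $M'^{\pm1}$. Put
$$\mathbf a_k=\Psi_k(x_1)Jv_{x_1}(A),\qquad\mathbf b_k=\Psi_k(x_1)Jv_{x_1}(B).$$
The series $\mathbf a(z)=\sum_k\mathbf a_kz^k$ and $\mathbf b(z)=\sum_k\mathbf b_kz^k$ belong to $\Qbar(z)^{r'}$. Let $x=x_1+km$. By \eqref{eq:ap}, the vectors $\mathbf a_k$ and $\mathbf b_k$ are obtained from $Jv_x(A)$ and $Jv_x(B)$ by multiplying by the same non-zero scalar. Moreover $v_x(A)=Y(x)Jv_x(A)$. In particular $\mathbf a_k\ne0$ for all $k$.

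Since $v_x(A)\neq0$, there is $j<r$ with $|c_{x+j}A_{x+j}|\ge1$. Together with \eqref{eq:hyp} and \eqref{eq:slow}, this gives
$$\|\eta v_x(A)-v_x(B)\|\le e^{-\alpha x+o(x)}\|v_x(A)\|.$$
As $Y$ is bounded at infinity, we deduce that
\begin{equation}\label{eq:small}
\|\eta\mathbf a_k-\mathbf b_k\|\le e^{-\alpha mk+o(k)}\|\mathbf a_k\|.
\end{equation}

The rational vector $\mathbf a(z)$ is not a polynomial. Let $z_0\in\Qbar$ be one of its poles of least modulus. By \eqref{eq:small}, $\eta\mathbf a(z)-\mathbf b(z)$ is holomorphic in the disk $|z|<e^{\alpha m}|z_0|$, which contains $z_0$. So $\eta$ times the polar part of $\mathbf a$ at $z_0$ equals the polar part of $\mathbf b$. Both polar parts have algebraic coefficients, and the first is not zero. Hence $\eta$ is algebraic, contrary to our assumption. This completes the proof of Theorem~\ref{thm:main}.

\section{The example of $\zeta(3)$}\label{sec:example}

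Ap\'ery's sequences $A_n=\sum_k\binom nk^2\binom{n+k}k^2$ and $B_n$ satisfy \eqref{eq:hyp} with
$$c_n=2D_n^3,\qquad\alpha=4\log(1+\sqrt2)-3,\qquad\beta=4\log(1+\sqrt2)+3.$$
The usual bound is $13.417\ldots$, and Theorem~\ref{thm:main} shows that it cannot be an equality. This is of course known, since better linear forms exist. The interest of the theorem is that it applies to those as well.

\medskip

Rhin and Viola~\cite{rv} consider integrals
$$I_n=\int_{[0,1]^3}F(x,y,z)^n\,\frac{dx\,dy\,dz}{1-(1-xy)z},$$
where $F$ is a suitable product of integral powers of $x$, $1-x$, $y$, $1-y$, $z$, $1-z$ and $1-(1-xy)z$. It is positive and bounded in the open cube. We use the following results from their paper; see also Zudilin~\cite{zudilin} for another treatment.
\begin{itemize}
\item[(1)] $I_n=a_n+2b_n\zeta(3)$ with $a_n\in\Q$ and $b_n\in\Z$. Up to a constant factor, $b_n$ is the integral of the same differential form over a compact contour which does not depend on $n$.
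\item[(2)] $c_na_n$ and $c_nb_n$ are integers, where $c_n=D_{M_1n}D_{M_2n}D_{M_3n}/\Phi_n$. Here the $M_i$ are fixed positive integers, and $\Phi_n$ is a product of primes of the type described in item (3) of \S\ref{sec:comments}.
\item[(3)] $0<I_n\le e^{-\kappa_0n+o(n)}$, $|b_n|\le e^{\kappa_1n+o(n)}$ and $c_n=e^{\kappa_2n+o(n)}$, for explicit constants $\kappa_0=47.154\ldots$, $\kappa_1=48.469\ldots$ and $\kappa_2=29.812\ldots$
\end{itemize}
Their bound is
\begin{equation}\label{eq:rv}
\mu_{\rm RV}=\frac{\kappa_0+\kappa_1}{\kappa_0-\kappa_2}=5.51389\ldots
\end{equation}

Let us check the hypotheses of Theorem~\ref{thm:main} with $\eta=\zeta(3)$, $A_n=2b_n$ and $B_n=-a_n$. The series $\sum I_nt^n$ and $\sum b_nt^n$ are integrals, over fixed semi-algebraic domains, of a rational differential form which depends rationally on $t$. They are therefore holonomic (see \cite[Chapter 2]{kz}). Hence $\sum a_nt^n$ is holonomic over $\C(t)$, and so over $\Q(t)$. By (2) and (3), $(A_n)$ and $(B_n)$ are $G$-sequences.

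Since $c_nI_n$ is positive and tends to $0$, it is not an integer for large $n$. Thus $A_n\ne0$ for large $n$. Condition \eqref{eq:slow} holds by \S\ref{sec:comments}. Finally, \eqref{eq:hyp} holds with $\alpha=\kappa_0-\kappa_2$ and $\beta=\kappa_1+\kappa_2>\alpha$. We conclude that
$$\mu(\zeta(3))<1+\beta/\alpha=\mu_{\rm RV},$$
which proves Theorem~\ref{thm:zeta}.

The numerical values in (3) played no role, apart from the inequalities $0<\alpha<\beta$. The same verification applies to any other family of linear forms in $1$ and $\eta$ whose coefficients are $G$-sequences and whose arithmetic factor is of the kind listed in \S\ref{sec:comments}.

\bigskip

\noindent Keywords: $G$-functions, irrationality exponent, Ap\'ery limits, linear recurrences, Pad\'e approximants.

\medskip

\noindent MSC 2020: 11J82, 11J72, 11B37.

\end{document}
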